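\documentclass[12pt]{article}
\usepackage{latexsym,amsthm,amsfonts,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{quest}[theo]{Question}
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PATH}{\mathit{PATH}}

\title{Sharp Growth Rates for the Resistance of the Simple Random Walk Path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The path of a simple random walk is almost surely recurrent, and we determine how fast its resistance must grow. On every infinite graph of bounded degree, the largest resistance in the path of the first $n$ steps is at least of order $\log n$ infinitely often, and at least of order $\sqrt{\log n/\log\log\log n}$ for all large $n$. Both rates are optimal. We also prove recurrence of the path, with an almost sure rate, for every transient irreducible Markov chain.
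\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be an infinite connected graph with finite degrees, possibly with multiple edges, and let $w_0=o,w_1,w_2,\dots$ be a simple random walk (SRW) on $G$. The vertices and edges used in the first $n$ steps form a subgraph $\PATH(n)$, and $\PATH$ is the union of these subgraphs. Regard each edge as a unit resistor, and let $R(n)$ be the {\bf largest effective resistance} in $\PATH(n)$ between two of its vertices.

\bigskip
Benjamini and Gurel-Gurevich \cite{BG} proved that $\PATH$ is a.s.\ recurrent, so that $R(n)\to\infty$. They asked for a quantitative form of their theorem: is there a function $f\to\infty$ such that $\limsup R(n)/f(n)>0$ a.s.\ on every graph of bounded degree? They suggested $f(n)=\log^2 n$. We show that the best such function is $\log n$. We also find the best lower bound that holds at all large times.

\begin{theo}\label{main}
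If the degrees of $G$ are at most $d$, then a.s.
\begin{equation}\label{sup}
\limsup_{n\to\infty}\frac{R(n)}{\log n}\ge\frac1{2\log d}
\end{equation}
and
\begin{equation}\label{inf}
\liminf_{n\to\infty}R(n)\sqrt{\frac{d\,\log\log\log n}{\log n}}\ge\frac1{30}.
\end{equation}
Moreover, there is an absolute constant $C$ such that for all integers $n,r\ge1$,
\begin{equation}\label{tail}
\PP\big(R(m)<r\text{ for some }m\ge n\big)\le C\,n^{-1/(90dr^2)}.
\end{equation}
\end{theo}

Both rates are optimal up to absolute constants, including their dependence on $d$. This remains so if only transient graphs are allowed.

\begin{theo}\label{sharp}
There is an absolute constant $C$ such that for every $d\ge4$ there are transient simple graphs $G_1$ and $G_2$, with degrees at most $d$, for which a.s.
$$\limsup_{n\to\infty}\frac{R(n)}{\log n}\le\frac2{\log(d-1)}\qquad\text{on }G_1,$$
$$\liminf_{n\to\infty}R(n)\sqrt{\frac{d\,\log\log\log n}{\log n}}\le C\qquad\text{on }G_2.$$
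\end{theo}

Growth of $R(n)$ does not by itself imply recurrence. Our last result bounds the resistance from $o$ outwards in the entire path, and it does contain the recurrence theorem.

Let $w_t$ be any transient irreducible Markov chain on a countable set, started at $o$. Its $\PATH$ has the edges $\{w_t,w_{t+1}\}$. Let $v(x)$ be the probability of hitting $o$ from $x$. Then $v>0$, and $v(w_t)\to0$ a.s. Put
$$\tau_0=0,\qquad v_k=v(w_{\tau_k}),\qquad \tau_{k+1}=\min\{t>\tau_k: v(w_t)\le v_k/8\}.$$
For $0<s<1$ let $\Lambda(s)=\max\{k:v_k\ge s\}$, which tends to infinity as $s\to0$. Let $R^*(s)$ be the resistance in $\PATH$ between $o$ and $\{v\le s\}$, when the conductance of each edge is the number of times it was crossed. With unit conductances the resistance can only be larger.

\begin{theo}\label{chain}
For every transient irreducible Markov chain, a.s.
$$\liminf_{s\to0}\frac{R^*(s)}{\Lambda(s)}\ge\frac1{32},$$
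and in particular $\PATH$ is recurrent. For SRW on a transient graph with degrees at most $d$, a.s.
$$\liminf_{s\to0}\frac{R^*(s)}{\log(1/s)}\ge\frac1{32\log(8d)}.$$
\end{theo}

\begin{itemize}

\item Benjamini, Gurel-Gurevich and Lyons \cite{BGL} extended the recurrence theorem to transient networks, with the edges of the path weighted by their crossing numbers. They repeated the question about $R(n)$ in that setting, with no bound on the degrees. (They fix one of the two vertices to be $o$, which changes $R(n)$ by a factor of at most $2$.) In that generality no rate exists, even for SRW on trees. See the remark in section \ref{sec:sharp}.

\item The closest earlier result is the partial answer of Benjamini, Gurel-Gurevich and Schramm \cite{BGS}. For a walk on a finite graph run from $x$ until it hits $y$, they bound the expected conductance of the path between $x$ and $y$ by $12\log d/\log(1/s)$. Here $s$ is the largest probability, over neighbors of $y$, of hitting $x$ before $y$. The second bound in theorem \ref{chain} is an almost sure counterpart for the infinite path, and the $d$-regular tree shows that its order is correct. We know of no earlier lower bound on $R(n)$ in terms of $n$ and $d$ alone.

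\item Benjamini and Hermon \cite{BH} proved recurrence of the path for transient irreducible chains with a stationary measure, a hypothesis they relax in their section 8. They asked for a quantitative version in the spirit of \cite{BGS}, and theorem \ref{chain} provides one. Its proof is the martingale argument of \cite{BG}, with randomly placed layers and a law of large numbers added.

\item Theorem \ref{main} needs a different method. We show that the walk lays down many long stretches through new vertices, and is unlikely to revisit all of them before the resistance of $G$ itself makes $R(n)$ large. The second step uses the random ordering that Matthews \cite{M} introduced for cover times. See \cite{Z} for a variant that allows exceptional pairs, as we do.

\end{itemize}

We do not determine the best constants.

\begin{quest}
What is the best constant in (\ref{sup})? For $d\ge4$ it lies between $1/(2\log d)$ and $2/\log(d-1)$.
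\end{quest}

Theorem \ref{main} is proved in the next two sections, starting with the easier bound (\ref{sup}). The other two theorems take one section each. We use standard facts on electrical networks, for which see \cite{LP}. The letter $C$ denotes absolute constants, which may change from line to line, and $\F_t$ is the history of the walk up to time $t$.

\section{Proof of Theorem \ref{main} for a sequence of times}

For a finite set $D\subset V$, let $\zeta$ be the first time the walk is outside $D$. Let $g(x,y)$ be the expected number of visits to $y$ before $\zeta$, starting from $x$, divided by $\deg(y)$. Then $g(x,x)$ is the resistance between $x$ and $V\setminus D$. For functions $f,f'$ vanishing outside $D$ write
$$\En(f,f')=\sum_{\{x,y\}\in E}(f(x)-f(y))(f'(x)-f'(y))=\sum_{y\in D}\Delta f(y)\,f'(y),$$
where $\Delta f(y)=\sum_{z\sim y}(f(y)-f(z))$, and write $\En(f)=\En(f,f)$. We have
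\begin{equation}\label{green}
\En(g(x,\cdot),f)=f(x).
\end{equation}

We first choose $D$ so that leaving it already makes the resistance large.

\begin{lemma}\label{domain}
For all integers $r,n'\ge1$ there is a finite set $D\ni o$ such that $g(x,x)\le3r$ for all $x\in D$, and $R(m)\ge r$ whenever $\zeta\le m\le n'$.
\end{lemma}

\begin{proof}
Let $\rho$ be the resistance metric of the subgraph $G'$ induced on the ball of radius $n'+1$ around $o$, and let
$$D=\{x:\operatorname{dist}(o,x)\le n',\ \rho(o,x)<r\}.$$
If $\zeta\le m\le n'$ then $\PATH(m)\subset G'$, and Rayleigh monotonicity gives $R(m)\ge\rho(o,w_\zeta)\ge r$.

Since $G$ is infinite, some edge joins a vertex $y\in D$ to a vertex $z\notin D$. This edge lies in $G'$. Hence $g(x,x)\le\rho(x,z)\le\rho(x,o)+\rho(o,y)+1\le3r$ for every $x\in D$.
\end{proof}

From now on $D$ is such a set. Fix an integer $\ell\ge1$. Call a time $t$ an \emph{opportunity} if some self-avoiding path with $\ell$ edges starts at $w_t$ and contains none of $w_0,\dots,w_{t-1}$. At each opportunity we select one such path by a fixed rule, and call it the \emph{fresh path}. Let $T_1<T_2<\cdots$ be the opportunities. They are stopping times.

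\begin{lemma}\label{opp}
Every $T_M$ is a.s.\ finite, and $\EE\min(T_M,\zeta)\le3rMd^{\ell+3}$.
\end{lemma}

\begin{proof}
Let $G(t)$ be $G$ with $w_0,\dots,w_{t-1}$ removed. Call a component \emph{large} if it has more than $d^\ell$ vertices. A ball of radius $\ell-1$ has at most $d^\ell$ vertices, so $t$ is an opportunity whenever $w_t$ lies in a large component of $G(t)$.

Suppose $x$ is visited by time $n$. Let $t\le n$ be the last time at which $x$ lies in a large component $W$ of $G(t)$. Such a time exists because $G(0)=G$. We have $w_t\in W$, since otherwise $W$ would also be a component of $G(t+1)$. Thus $t$ is an opportunity, and we charge $x$ to it. Either $x=w_t$, or $x$ lies in a component of $W\setminus\{w_t\}$ that is not large. There are at most $d$ such components, so each opportunity is charged at most $1+d^{\ell+1}\le d^{\ell+2}$ times.

The walk a.s.\ visits infinitely many vertices, so $T_M<\infty$. Before $T_M$ it visits at most $Md^{\ell+2}$ distinct vertices. By the strong Markov property at its discovery time, the $i$th discovered vertex is visited at most $3rd$ times in expectation before $\zeta$. Sum over $i\le Md^{\ell+2}$.
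\end{proof}

\begin{proof}[Proof of (\ref{sup})]
Take $\ell=r$, $M=r^2d^r$ and $n'=n_r:=r^6d^{2r}$. At each of the $rd^r$ times $T_r,T_{2r},\dots,T_M$, the walk has conditional probability at least $d^{-r}$ of following the fresh path to its end. These times are at least $r$ apart, so the probability that this never happens is at most $e^{-r}$. If it happens at time $T$, the fresh path meets the rest of $\PATH(T+r)$ only at its first vertex, so $R(T+r)\ge r$.

By lemma \ref{opp}, $\PP(\min(T_M,\zeta)>n_r-r)\le6d^3r^{-3}$. Together with lemma \ref{domain} this gives
$$\PP\Big(\max_{m\le n_r}R(m)<r\Big)\le e^{-r}+6d^3r^{-3}.$$
By Borel--Cantelli, a.s.\ for every large $r$ there is $m\le n_r$ with $R(m)\ge r$. Necessarily $m\ge r$. Since $\log n_r=(2+o(1))r\log d$, we get (\ref{sup}).
\end{proof}

\section{Proof of Theorem \ref{main} for all times}

The stretch found above may be short-circuited later. For a bound at all times we need a stretch that survives until $\zeta$.

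Fix $r\ge1$ and $n'\ge n\ge1$, take $D$ from lemma \ref{domain}, and put
$$\ell=5r,\qquad \delta=\frac1{30dr^2},\qquad B=15000\,d^2r^4.$$
A \emph{segment} is a self-avoiding path with $\ell$ edges and all its vertices in $D$. The degrees of its vertices sum to at most $6dr$.

Given a segment $\gamma$, let $h(x)$ be the probability of hitting $\gamma$ before $\zeta$ from $x$. For $y\in\gamma$, let $\operatorname{esc}(y)$ be the probability that the walk from $y$ leaves $D$ before returning to $\gamma$. Then $\Delta h=0$ on $D\setminus\gamma$, and $\Delta h(y)=\deg(y)\operatorname{esc}(y)$ on $\gamma$. The conductance between $\gamma$ and $V\setminus D$ is at least that from any one vertex of $\gamma$, so
\begin{equation}\label{cap}
\kappa:=\En(h)=\sum_{y\in\gamma}\deg(y)\operatorname{esc}(y)\ge\frac1{3r}.
\end{equation}

Some segments may be impossible to avoid, for instance because they separate the walk from $V\setminus D$. The key point is that few segments are even hard to avoid.

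\begin{lemma}\label{avoid}
Let $\gamma_1,\dots,\gamma_K$ be vertex-disjoint segments and let $x\in D$. For all but at most $B$ indices $j$, the walk from $x$ hits $\gamma_j$ before $\zeta$ with probability at most $1-\delta$.
\end{lemma}

\begin{proof}
Write $\|f\|_\gamma^2$ for the sum of the squared increments of $f$ over the edges meeting $\gamma$. Let $\phi=g(x,\cdot)$, so that $\En(\phi)=g(x,x)\le3r$. An edge meets at most two of the segments, so $\sum_j\|\phi\|_{\gamma_j}^2\le6r$. Hence all but at most $B$ of the segments satisfy
$$\eta:=\|\phi\|_\gamma\le\frac1{50dr^{3/2}}.$$
Fix such a segment $\gamma$, with $h$ and $\kappa$ as above, and let $\psi=h/\kappa$. By (\ref{cap}), the restriction of $\Delta\psi$ to $D$ is a probability measure on $\gamma$. By (\ref{green}),
$$b:=\frac{h(x)}\kappa=\En(\phi,\psi)=\sum_{y\in\gamma}\Delta\psi(y)\,\phi(y)$$
is an average of the values of $\phi$ on $\gamma$. Let $a=\max_\gamma\phi$. Cauchy--Schwarz along $\gamma$ gives $a-b\le\sqrt{5r}\,\eta$.

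Let $\bar\phi=\min(\phi,a)$. It equals $\phi$ on $\gamma$, so $\En(\psi,\bar\phi)=b$. Comparing edge by edge and using (\ref{green}), we also have $\En(\bar\phi)\le\En(\phi,\bar\phi)=\bar\phi(x)\le a$. Therefore
\begin{equation}\label{upper}
\En(\psi-\bar\phi)\le\frac1\kappa-2b+a\le\frac{1-h(x)}\kappa+\sqrt{5r}\,\eta.
\end{equation}

On the other hand, the drops of $\psi$ along the edges leaving $\gamma$ sum to $1$, and there are at most $6dr$ such edges. So $\|\psi\|_\gamma\ge(6dr)^{-1/2}$, while $\|\bar\phi\|_\gamma\le\eta\le0.05\,(6dr)^{-1/2}$. Hence
$$\En(\psi-\bar\phi)\ge\|\psi-\bar\phi\|_\gamma^2\ge\frac{0.95^2}{6dr}\ge\frac{0.15}{dr}.$$
Since $\sqrt{5r}\,\eta\le0.05/(dr)$, it follows from (\ref{upper}) and (\ref{cap}) that $1-h(x)\ge\kappa/(10dr)\ge\delta$.
\end{proof}

\begin{lemma}\label{cover}
Given $K$ vertex-disjoint segments and any starting vertex, the probability of hitting all of them before $\zeta$ is at most $(26rB/K)^\delta$.
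\end{lemma}

\begin{proof}
Say that two segments are in conflict if, from some vertex of one, the other is hit before $\zeta$ with probability greater than $1-\delta$. Each segment has at most $6r$ vertices, so by lemma \ref{avoid} there are at most $6rBK$ conflicting pairs. By Tur\'an's theorem, some $K'\ge K/(12rB+1)\ge K/(13rB)$ of the segments have no conflicts among them.

Following Matthews \cite{M}, order these $K'$ segments uniformly at random, independently of the walk. Let $a_k$ be the probability that the first $k$ are all hit before $\zeta$. For $k\ge2$, let $A_k$ be the event that the first $k-1$ are all hit before $\zeta$, and that the $k$th is still unvisited at the moment this is completed. Given that the first $k$ are all hit, each is equally likely to be reached last. Hence $\PP(A_k)\ge a_k/k$.

At the moment described in $A_k$, the walk is on one of the first $k-1$ segments. From there it misses the $k$th with probability at least $\delta$. Thus $a_{k-1}-a_k\ge\delta\,\PP(A_k)\ge\delta a_k/k$, and
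$$a_{K'}\le\prod_{k=2}^{K'}\Big(1+\frac\delta k\Big)^{-1}\le\prod_{k=2}^{K'}\Big(1+\frac1k\Big)^{-\delta}=\Big(\frac2{K'+1}\Big)^\delta\le\Big(\frac{26rB}K\Big)^\delta.$$
\end{proof}

Next we produce many suitable segments that are present at the same time. Let $S_i=T_{11ri}$, so that $S_{i+1}>S_i+2\ell$, and let $\gamma_i$ be the fresh path at time $S_i$. If $\gamma_i$ is a segment, use (\ref{cap}) to select $y_i\in\gamma_i$ with $\operatorname{esc}(y_i)\ge1/(18dr^2)$.

Say that the walk \emph{lays} $\gamma_i$ if $\gamma_i$ is a segment and, starting at time $S_i$, the walk follows $\gamma_i$ to its end and then retraces the same edges back to $y_i$. Say that $\gamma_i$ is \emph{intact} at a time $t\ge S_{i+1}$ if it was laid and has not been visited since, up to and including time $t$. Laid segments are vertex-disjoint, because each is fresh when selected and is visited in full before the next is selected.

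\begin{lemma}\label{intact}
If some $\gamma_i$ is intact at time $m$, then $R(m)\ge r$.
\end{lemma}

\begin{proof}
Write $\gamma_i=(x_0,\dots,x_{5r})$ and $y_i=x_j$. The other edges of $\PATH(m)$ meet $\gamma_i$ only at $x_0$ and $x_j$. If $j\le4r$, the resistance between $x_{4r}$ and $x_{5r}$ is $r$. If $j>4r$, the resistance between $x_{2r}$ and the set $\{x_0,x_{4r}\}$ is $r$, so the resistance between $x_{2r}$ and $x_0$ is at least $r$.
\end{proof}

Put
$$p=\frac{d^{-10r}}{18dr^2},\qquad M=\lceil n^{1/3}\rceil,\qquad U_k=S_{kM+1}\quad(0\le k\le M).$$
For $1\le k\le M$, let $E_k\in\F_{U_k}$ be the event that either $\zeta\le U_k$, or at least $pM/2$ segments are intact at time $U_k$.

\begin{lemma}\label{many}
$\PP(E_k\mid\F_{U_{k-1}})\ge p/2$.
\end{lemma}

\begin{proof}
Call $i$ a success if $\zeta\le S_i+\ell$, or if the walk lays $\gamma_i$ and does not visit it again before $\zeta$. Given $\F_{S_i}$, this has probability at least $p$. Indeed, if $\zeta\le S_i$ it is certain. If $\gamma_i$ is not contained in $D$, it suffices to follow $\gamma_i$. In the remaining case it suffices to make at most $2\ell$ prescribed steps and then escape from $y_i$.

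Given $\F_{U_{k-1}}$, the fraction of successes among $(k-1)M<i\le kM$ therefore has mean at least $p$. Since it lies in $[0,1]$, it is at least $p/2$ with conditional probability at least $p/2$. If $\zeta>U_k$, each of these successes gives a segment that is intact at time $U_k$.
\end{proof}

\begin{proof}[Proof of (\ref{tail})]
Let $U$ be the first $U_k$ for which $E_k$ occurs, with $U=\infty$ if there is none. This is a stopping time. Consider three bad events.
\begin{enumerate}
\item $\min(U_M,\zeta)>n$. By lemma \ref{opp} this has probability at most
$$33r^2(M^2+1)d^{5r+3}/n\le165\,r^2d^{5r+3}n^{-1/3}.$$
\item $U=\infty$. By lemma \ref{many} this has probability at most $(1-p/2)^M\le2/(pM)$.
\item $U<\zeta$, and every segment that is intact at time $U$ is visited between $U$ and $\zeta$. By lemma \ref{cover} and the strong Markov property, this has probability at most $(52rB/(pM))^\delta$.
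\end{enumerate}
Suppose none of them occurs, and let $n\le m\le n'$. If $m\ge\zeta$, then $R(m)\ge r$ by lemma \ref{domain}. Otherwise $U\le U_M\le n\le m<\zeta$, so some segment is intact at time $m$, and $R(m)\ge r$ by lemma \ref{intact}.

Each of $165r^2d^{5r+3}$, $2/p$ and $52rB/p$ is at most $d^{Cr}$. Also $\min(x,1)\le x^\delta$ for $x>0$. Hence
$$\PP\big(R(m)<r\text{ for some }n\le m\le n'\big)\le3\,d^{Cr\delta}\,n^{-\delta/3}.$$
The factor $d^{Cr\delta}=\exp(C\log d/(30dr))$ is bounded by an absolute constant. Letting $n'\to\infty$ gives (\ref{tail}).
\end{proof}

\begin{proof}[Proof of (\ref{inf})]
Apply (\ref{tail}) with $r=2^j$ and $n=n_j:=\lceil\exp(180\,d\,4^j\log j)\rceil$. The right side is at most $Cj^{-2}$. So a.s., for all large $j$, we have $R(n)\ge2^j$ for every $n\ge n_j$. For $n_j\le n<n_{j+1}$ and $j$ large, $\log\log\log n\ge\log j$, and therefore
$$\frac{\log n}{d\,\log\log\log n}\le(720+o(1))\,4^j.$$
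As $\sqrt{720}<30$, this completes the proof of theorem \ref{main}.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{sec:sharp}

Let $q=d-1\ge3$. Both examples are transient trees to which finite graphs are attached in order to delay the walk.

\begin{proof}[Proof for $G_1$]
Subdivide each edge of the infinite rooted binary tree into two edges, and call the result the base. Join each base vertex of odd depth $k$, by one edge, to the root of its own complete $q$-ary tree of height $k^2$, called a trap. The resulting tree $G_1$ has degrees at most $d$. It is transient because the base is.

When the walk first reaches an odd depth $k$ of the base, it steps into the trap with probability $1/3$. By the gambler's ruin formula, it then reaches the leaves before leaving the trap with probability at least $1/2$. By the same formula, each excursion from the leaves exits the trap with probability at most $q^{-k^2}$. So, whatever the past, with probability at least $1/12$ the walk enters the trap and stays for at least $q^{k^2}/2$ steps. By Borel--Cantelli, a.s.\ for all large $k$ such a delay occurs at some odd depth in $[k-\sqrt k,k)$.

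Let $k$ be the largest base depth reached by time $n$, which tends to infinity with $n$. For large $n$ we get $n\ge q^{(k-\sqrt k)^2}/2$. On the other hand, $R(n)$ is the diameter of the tree $\PATH(n)$, which is at most $2(k^2+k+1)$. Hence $\limsup R(n)/\log n\le2/\log q$.
\end{proof}

\noindent{\bf Remark:} replace each trap at depth $k$ by a star with $L_k$ leaves, attached at its center. With probability bounded below, the delay at depth $k$ is now at least $L_k/2$, while $R(n)\le2k+4$ in the notation above. Given any $f\to\infty$, a sufficiently fast growing sequence $L_k$ gives a transient locally finite tree on which $R(n)/f(n)\to0$ a.s. This answers the version of the question in \cite{BGL} in the negative.

\bigskip
For $G_2$ the traps are expanders. By Friedman's theorem \cite{F}, for every $\epsilon>0$ and all large even $N$ there is a simple $q$-regular graph on $N$ vertices whose adjacency eigenvalues, except for a simple eigenvalue $q$, are at most $2\sqrt{q-1}+\epsilon$ in absolute value. We may therefore take such a graph $H$ whose transition matrix $P$ has all its nontrivial eigenvalues in $[-0.95,0.95]$. The spectral gap implies that every set $S$ with $|S|\le N/2$ has at least $q|S|/40$ boundary edges.

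Call a subgraph of $H$ \emph{$s$-dense} if it contains at least $q|S|/80$ boundary edges of every set $S$ that is connected in $H$ and satisfies $s\le|S|\le N/2$.

\begin{lemma}\label{dense}
Let $u\ge10^4$ be an integer and let $s=\lceil15000\log N/(uq)\rceil$. The path of the first $uqN$ steps of SRW on $H$, from any vertex, is $s$-dense with probability at least $1-1/N$.
\end{lemma}

\begin{proof}
We start with an edge version of the standard spectral bound for avoiding a set in an expander. For a set of edges $F$, let $P_F$ be $P$ with the entries corresponding to $F$ replaced by $0$. Write its norm as $1-\epsilon$, and let $f\ge0$ be a corresponding unit eigenvector. Then
$$q\epsilon=\sum_{\{x,y\}\notin F}(f(x)-f(y))^2+\sum_{\{x,y\}\in F}(f(x)^2+f(y)^2).$$
Write $f=c+f_0$, where $c$ is constant and $f_0$ has mean zero. Since $f\ge0$, the display gives $\epsilon\ge\langle f,(I-P)f\rangle\ge\|f_0\|^2/20$. It also gives $\epsilon\ge\sum_x\theta(x)f(x)^2$, where $\theta(x)$ is the fraction of the edges at $x$ that lie in $F$. The average of $\theta$ is $\alpha=2|F|/(qN)\le1$, and $Nc^2+\|f_0\|^2=1$. Thus
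$$\alpha=\sum_x\theta(x)c^2+\alpha\|f_0\|^2\le2\sum_x\theta(x)f(x)^2+3\|f_0\|^2\le62\epsilon.$$
So the probability of crossing no edge of $F$ in $uqN$ steps is at most
$$\sqrt N(1-\epsilon)^{uqN}\le\sqrt N\,e^{-u|F|/31}.$$

If the path is not $s$-dense, then some connected set of size $m\ge s$ has a set $F$ of at least $qm/80$ uncrossed boundary edges. There are at most $Nq^{2m}$ connected sets of size $m$, as one sees by touring a spanning tree. Each gives at most $2^{qm}$ choices of $F$. Since $q^22^q\le e^{2q}$ and $u\ge10^4$, the probability of failure is at most
$$N^{3/2}\sum_{m\ge s}e^{2qm-uqm/2480}\le N^{3/2}\sum_{m\ge s}e^{-uqm/5000}\le2N^{-3/2}\le\frac1N.$$
\end{proof}

\begin{lemma}\label{iso}
If $s\ge1$ and $H'$ is a connected $s$-dense subgraph of $H$, then all resistances in $H'$ are at most $Cs$.
\end{lemma}

\begin{proof}
Benjamini and Kozma \cite[Theorem 2.1]{BK} showed that all resistances in a finite graph with $N'$ vertices are at most
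$$C\sum_{i=1}^{\lfloor\log_2N'\rfloor}\max_A\Big(\frac{|A|}{|\partial A|^2}+\frac1{|\partial A|}\Big).$$
Here $\partial A$ is the outer vertex boundary, and the maximum is over connected sets with $N'2^{-i-1}<|A|\le N'2^{-i}$. Apply this to $H'$. If $|A|<s$, then $|\partial A|\ge1$ and the expression in parentheses is at most $2|A|$. If $|A|\ge s$, then $|\partial A|\ge|A|/80$ and it is at most $C/|A|$. Summing over the dyadic scales gives $Cs$.
\end{proof}

We now define $G_2$. For $j\ge j_0$, with $j_0$ sufficiently large, put
$$r_j=2^{j^2},\qquad N_j=2\lceil\exp(d\,r_j^2\log j)\rceil,$$
and let $H_j$ be an expander as above on $N_j$ vertices, with a marked vertex. Take the rooted tree in which a vertex of depth $h$ has one child if $r_j<h<3r_j$ for some $j\ge j_0$, and two children otherwise. Between depths $r_j$ and $3r_j$ this tree consists of paths of length $2r_j$, which we call corridors of order $j$. Join the midpoint of each such corridor, by one edge, to the marked vertex of its own copy of $H_j$. The resulting graph $G_2$ has degrees at most $d$.

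A \emph{sojourn} of order $j$ begins when the walk, not already in a sojourn, reaches the midpoint of a corridor of order $j$. It ends when the walk next reaches an end of that corridor. Copies of $H_j$ are visited only during sojourns of order $j$, and a.s.\ sojourns of every order occur.

\begin{lemma}\label{few}
$G_2$ is transient, and the expected number of sojourns of each order is at most $14$.
\end{lemma}

\begin{proof}
Let $e_h$ be the number of tree edges between depths $h$ and $h+1$. Observed along tree edges only, the depth of the walk is a network walk on the nonnegative integers with conductances $e_h$. Let $h=3r_j-1$. Since $r_{i+1}\ge9r_i$ for all $i\ge j_0$, at least a quarter of the depths $h+1,\dots,h+m$ are branching, for every $m\ge1$. Thus $e_{h+m}\ge2^{m/4}e_h$. The probability of never reaching depth $h$ from depth $h+1$ is therefore
$$\frac{1/e_h}{\sum_{m\ge0}1/e_{h+m}}\ge1-2^{-1/4}>\frac17.$$
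In particular $G_2$ is transient. By symmetry a sojourn ends at depth $3r_j$ with probability $1/2$. So each sojourn, given the past at its start, is the last of its order with probability at least $1/14$.
\end{proof}

\begin{lemma}\label{sojourn}
Let $u$ be an integer with $10^4\le u\le r_j^2$. Given the past at the start of a sojourn of order $j$, with probability at least $e^{-3u/r_j}-1/N_j$ the sojourn lasts at least $N_j$ steps, and its path in the copy of $H_j$ is $s$-dense for some $s\le Cr_j^2(\log j)/u$.
\end{lemma}

\begin{proof}
Write $r=r_j$ and $N=N_j$, and let $z$ be the marked vertex of the copy. The walk reaches $z$ during the sojourn with probability $1/(1+2/r)\ge e^{-2/r}$. The conductance between $z$ and the two ends of the corridor is $c=1/(1+r/2)$. So from $z$, the walk makes another step inside the copy before the sojourn ends with probability $q/(q+c)\ge e^{-2/(qr)}$.

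The steps inside the copy can therefore be generated as follows. Run a SRW on $H_j$ from $z$, and at each of its visits to $z$ toss an independent coin to decide whether the sojourn continues. Let $L$ be the number of visits of this SRW to $z$ before time $uqN$. The eigenvalue bound gives $\EE L\le uq+20$. By Jensen's inequality, the sojourn includes at least $uqN$ steps inside the copy with probability at least
$$e^{-2/r}\,\EE e^{-2L/(qr)}\ge e^{-(2u+16)/r}\ge e^{-3u/r}.$$
Now apply lemma \ref{dense} to the same SRW, using $\log N\le Cqr^2\log j$.
\end{proof}

\begin{proof}[Proof for $G_2$]
First apply lemma \ref{sojourn} with $u=\lfloor r_j/j^2\rfloor$. Its conclusion fails with probability at most $3/j^2+1/N_j$. By lemma \ref{few} and Borel--Cantelli, a.s.\ for all large $j$ every sojourn of order $j$ leaves a $Cr_jj^2\log j$-dense path in its copy of $H_j$. Later visits preserve this density, and the path in a copy is always connected. By lemma \ref{iso}, its resistances are from then on at most $Cr_jj^2\log j$, which is less than $r_{j+1}$ for large $j$. For each of the finitely many remaining orders $j$ we use the trivial bound $N_j$.

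Next apply lemma \ref{sojourn} with $u=\lfloor r_j(\log j)/3\rfloor$ to the first sojourn of order $j$. Its conclusion holds with conditional probability at least $1/j-1/N_j$. These sojourns occur one after another, so by the conditional Borel--Cantelli lemma it a.s.\ holds for infinitely many $j$.

Take a large such $j$, and let $n$ be the time at which that sojourn ends. Then $n\ge N_j$. The graph $\PATH(n)$ consists of a subtree of depth at most $3r_j$, with connected subgraphs of expanders attached by single edges. Exactly one of these subgraphs has order $j$, and it is $Cr_j$-dense. All the others have smaller order, so their resistances are at most $r_j$. By lemma \ref{iso} and the triangle inequality, $R(n)\le Cr_j$.

Finally, $\log\log\log N_j=(2+o(1))\log j$, and $\log x/\log\log\log x$ is increasing for large $x$. Hence
$$\frac{\log n}{d\,\log\log\log n}\ge\frac{\log N_j}{d\,\log\log\log N_j}=\Big(\frac12+o(1)\Big)r_j^2,$$
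which gives the required bound.
\end{proof}

\section{Proof of Theorem \ref{chain}}

The process $v(w_t)$ is a positive supermartingale. Its mean is the probability of visiting $o$ at or after time $t$, which tends to $0$ by transience. So $v(w_t)\to0$ a.s., and all the $\tau_k$ are finite.

As in \cite{BG}, we bound the energy of a function of $v$ by a quadratic variation. Define
$$\phi_k=\max\big(0,\ \min(1,\ 2v/v_k-1)\big),\qquad Q_k=\sum_{t\ge\tau_k}\big(\phi_k(w_{t+1})-\phi_k(w_t)\big)^2.$$
Thus $\phi_k=1$ where $v\ge v_k$, and $\phi_k=0$ where $v\le v_k/2$. Since $v(w_t)\ge v_k$ for $t\le\tau_k$, no earlier step changes $\phi_k$. So $Q_k$ is the energy of $\phi_k$ on $\PATH$ with the crossing numbers as conductances.

Call $k$ \emph{good} if $Q_k\le16$ and $v(w_t)\le4v_k$ for all $t\ge\tau_k$. Let $I_k$ be the indicator of this event.

\begin{lemma}\label{good}
$\EE(I_k\mid\F_{\tau_k})\ge1/2$.
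\end{lemma}

\begin{proof}
Condition on $\F_{\tau_k}$. For $t\ge\tau_k$, the process $Z_t=1-\min(1,v(w_t)/v_k)$ is a submartingale with values in $[0,1]$. Hence
$$\EE\big((Z_{t+1}-Z_t)^2\mid\F_t\big)\le\EE\big(Z_{t+1}^2-Z_t^2\mid\F_t\big),$$
and the sum of its squared increments has mean at most $1$. Since $\phi_k(w_t)=\max(0,1-2Z_t)$, the mean of $Q_k$ is at most $4$. So $Q_k>16$ has probability at most $1/4$. By the maximal inequality for nonnegative supermartingales, $v(w_t)$ exceeds $4v_k$ after $\tau_k$ with probability at most $1/4$.
\end{proof}

\begin{lemma}\label{lln}
Almost surely, $\liminf_{K\to\infty}\frac1K\sum_{k<K}I_k\ge\frac12$.
\end{lemma}

\begin{proof}
Let $\xi_k=I_k-\EE(I_k\mid\F_{\tau_k})$, so that $|\xi_k|\le1$. For $m\ge1$ define $I_{k,m}$ like $I_k$, but using only the walk up to time $\tau_{k+m}$. The two indicators can differ only if $v(w_t)>v_k/2$ for some $t\ge\tau_{k+m}$. By the maximal inequality this has probability at most $2\cdot8^{-m}$. Since $\xi_{k+m}$ has conditional mean zero given $\F_{\tau_{k+m}}$,
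$$|\EE(\xi_k\xi_{k+m})|=|\EE((I_k-I_{k,m})\xi_{k+m})|\le2\cdot8^{-m}.$$
Thus $\sum_{k<K}\xi_k$ has variance at most $CK$. Chebyshev's inequality and Borel--Cantelli give $\frac1K\sum_{k<K}\xi_k\to0$ a.s.\ along the squares. The terms are bounded, so the same holds along all $K$. Now use lemma \ref{good}.
\end{proof}

\begin{proof}[Proof of theorem \ref{chain}]
Suppose $j<k$ and $k$ is good. From time $\tau_k$ on we have $v(w_t)\le4v_k\le v_j/2$, so $\phi_j(w_t)=0$. Hence no step of the walk changes both $\phi_j$ and $\phi_k$.

Let $J$ be the number of good $k<\Lambda(s)$, which is positive for small $s$. Let $\phi$ be the average of the corresponding functions $\phi_k$. Then $\phi(o)=1$. Also $\phi=0$ on $\{v\le s\}$, because $v_k/2\ge v_{k+1}\ge s$ for these $k$. By the previous paragraph, the energy of $\phi$ is at most $16J/J^2$. Dirichlet's principle gives $R^*(s)\ge J/16$, and lemma \ref{lln} gives the first claim.

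For every $s$, only finitely many vertices of $\PATH$ have $v>s$. So the resistance from $o$ to infinity is at least $\sup_sR^*(s)=\infty$, and $\PATH$ is recurrent, with either choice of conductances.

Finally, consider SRW with degrees at most $d$. Superharmonicity gives $v(y)\ge v(x)/d$ for adjacent $x$ and $y$. Hence $v_{k+1}\ge v_k/(8d)$, and $\Lambda(s)\ge\lfloor\log(1/s)/\log(8d)\rfloor$. This gives the second claim.
\end{proof}

\end{document}
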